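\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SigTwo}{\Sigma_2^{\mathsf{P}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\snd}{\mathtt{snd}}
\newcommand{\rcv}{\mathtt{rcv}}
\newcommand{\lazy}{\mathtt{lazy}}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1}}

\title{On systems of flat lossy channel machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

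\begin{document}

\maketitle

\begin{abstract}
The basic verification problems for a single flat lossy channel machine are
known to be $\NP$-complete. We determine their complexity for
\emph{systems} of flat machines that run concurrently and communicate over
point-to-point channels, each of which may be lossy, reliable, or partially
lossy. Reachability, repeated reachability, nontermination, unboundedness and
existential model checking of local LTL formulas remain $\NP$-complete when the
cycles of the communication graph have bounded length. In general they are
$\SigTwo$-complete, already for unidirectional rings. No elementary upper bound
seems to have been known for such systems.
\end{abstract}

\section{Introduction}

\noindent
\emph{Lossy channel systems} are networks of finite-state machines that exchange
messages through unbounded FIFO buffers from which messages may disappear.
Reachability is undecidable when the buffers are reliable~\cite{BZ83}. Losses
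make it decidable~\cite{AJ96a}, though at hyper-Ackermannian cost~\cite{CS08},
while repeated reachability and unboundedness stay
undecidable~\cite{AJ96b,Mayr03}.

\topic{Flat machines.}
A machine is \emph{flat} when each of its locations lies on at most one
elementary cycle. Schnoebelen~\cite{Sch21} proved that reachability, repeated
reachability, nontermination and unboundedness are $\NP$-complete for one flat
machine with lossy channels. The same holds with reliable
channels~\cite{EGM12,FP20}, and Finkel and Praveen~\cite{FP20} obtained the
$\NP$ bound for lossy reachability independently.

These results concern a single sequential machine, whereas a protocol has
several participants. Taking a product does not help: a producer looping on
$!a$ and a consumer looping on $?a$ already have a non-flat product.
Systems of machines are set aside in~\cite[Remark~1.1]{Sch21} for this reason,
and because concurrency usually brings $\PSPACE$-hardness. Finkel and
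Praveen~\cite[Conclusion]{FP20} note that, for flat machines linked by reliable
point-to-point channels, reachability reduces to reachability in vector
addition systems by the work of Bollig, Finkel and Suresh~\cite{BFS22}. This
gives an Ackermannian upper bound~\cite{LS19}. We know of no elementary bound,
for reliable or for lossy channels.

\topic{Our contribution.}
We settle the complexity of these systems. The \emph{circumference} of a system
is the length of the longest simple directed cycle in its communication graph.

\begin{theorem}[Main result]
\label{thm-main}
Consider systems of flat machines with point-to-point channels, each channel
being lossy, reliable or partially lossy. Reachability, repeated reachability,
nontermination, unboundedness and local LTL model checking are
\begin{itemize}
\item[(i)] $\NP$-complete for systems of circumference at most $k$, for every
fixed $k\geq 1$;
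\item[(ii)] $\SigTwo$-complete for arbitrary systems, and already for
unidirectional rings of lossy channels over two letters.
\end{itemize}
\end{theorem}

A single machine has circumference at most $1$, so~(i) contains the upper
bounds of~\cite{Sch21}. It also covers any fixed number of machines, and any
number of machines arranged in a pipeline or in a tree with two-way links.
For one machine it adds LTL model checking and partially lossy channels, two
extensions proposed in the conclusion of~\cite{Sch21}. By~(ii), the $\NP$ bound
does not extend to all systems unless the polynomial hierarchy collapses.

The proof never describes an interleaving. Once each machine has chosen a path,
each channel yields a monotone function telling how far its sender must have
gone for its receiver to reach a given point. The paths can be run together iff
these functions are defined and create no circular wait. We show that a
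circular wait can always be moved close to one of polynomially many
breakpoints. This removes a universal quantifier over time and leads to
witnesses of polynomial size.

\begin{remark}[Point-to-point vs.\ shared channels]
A channel is \emph{point-to-point} if it has one sender and one receiver, as in
the model of~\cite{BZ83}; we allow the two to coincide. Neither half of this
hypothesis can be dropped. Allowing several senders, or allowing several
receivers, makes reachability $\PSPACE$-hard. Allowing both makes it as hard
as for non-flat machines (Theorem~\ref{thm-shared}).
\qed
\end{remark}

\noindent
\emph{Outline.}
Section~\ref{sec-prelim} fixes the model and states the lower bounds.
Section~\ref{sec-paths} characterises the tuples of paths that can be run
together. Section~\ref{sec-reach} derives small witnesses and the algorithm for
reachability, and Section~\ref{sec-live} treats the other problems. The
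appendices prove a normal form and the lower bounds.

\topic{Related work.}
Following a channel with two heads is an idea of Esparza, Ganty and
Majumdar~\cite{EGM12}, adapted to losses in~\cite{FP20}. In those works the
whole interleaved run follows one bounded expression, which we do not assume.
Delaying losses until a reception forces them is standard~\cite{ACBJ04}, and
partially lossy channels are due to K\"ocher and Kuske~\cite{KK17}. Detecting
deadlocks by composing monotone functions along cycles is known in dataflow
theory, see Zhou and Lee~\cite{ZL06}. Liveness of periodic dataflow graphs and
of weighted rings is studied in~\cite{BMHB13,BDJO26}; there each actor repeats
one fixed cycle, so that no path or iteration count has to be chosen. Our
treatment of LTL follows Demri, Dhar and Sangnier~\cite{DDS15}, and our lower
bound for rings uses the encoding by prime residues of Stockmeyer and
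Meyer~\cite{SM73}.

\section{Preliminaries}
\label{sec-prelim}

We write $|w|$ for the length of a word $w$ and $w[t]$ for its $t$-th letter.
A \emph{linear set} is a set $\{b+\sum_i\lambda_iv_i\mid\lambda_i\in\Nat\}$
given by a \emph{base} $b\in\Nat^m$ and finitely many \emph{periods}
$v_i\in\Nat^m$. It is \emph{$B$-bounded} if all entries of the base and of the
periods are at most $B$.

\topic{Systems.}
A \emph{system} $S$ consists of machines $A_1,\ldots,A_p$, a finite set of
channels and a finite alphabet $\Sigma$. Each channel $c$ has a sender
$\snd(c)$ and a receiver $\rcv(c)$ in $\{1,\ldots,p\}$, and a set
$F_c\subseteq\Sigma$ of \emph{forgettable} letters. It is \emph{lossy} if
$F_c=\Sigma$, \emph{reliable} if $F_c=\varnothing$, and \emph{partially lossy}
otherwise. Machine $A_i$ has finitely many locations and rules
$\langle q,\theta,q'\rangle$. The action $\theta$ is a send $c!a$ with
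$\snd(c)=i$, a reception $c?a$ with $\rcv(c)=i$, or the silent action $\tau$.

\topic{Semantics.}
A \emph{configuration} gives a location to each machine and a word to each
channel. In a \emph{rule step}, one machine applies a rule: $c!a$ appends $a$
to $c$, and $c?a$ removes $a$ from the head of $c$. A \emph{loss step} deletes
one occurrence of a letter of $F_c$ from some channel $c$.\footnote{In~\cite{Sch21}
actions carry words and losses are merged into rule steps. A rule carrying a
word can be replaced by a chain of rules. Merging losses only matters for runs
without rule steps, which can be excluded by starting from a fresh copy of the
initial location.} An infinite run has infinitely many rule steps. The
\emph{projection} of a run is the tuple $\pi=(\pi_1,\ldots,\pi_p)$ of the
sequences of rules applied by the machines.

\topic{Flatness and circuits.}
Except in Appendix~\ref{app-shared}, channels are point-to-point as above. All
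machines of our systems are flat, so each strongly connected component of a
machine is a single elementary cycle, or a single location without a cycle.
A \emph{circuit} of length $k$ is a sequence of channels $c_1,\ldots,c_k$ with
distinct receivers such that $\snd(c_j)=\rcv(c_{j+1})$ for all $j$, where
$c_{k+1}=c_1$. The circumference of $S$ is the largest length of a circuit, or
$0$ if there is none.

\topic{Verification problems.}
The input contains $S$ and an initial configuration.
\emph{Reachability} asks whether a given configuration can be reached,
\emph{unboundedness} whether infinitely many can, and \emph{nontermination}
whether there is an infinite run. In \emph{repeated reachability} we prescribe
locations for some of the machines, and ask for an infinite run in which they
are infinitely often at these locations simultaneously. In \emph{local LTL
model checking} we are given, for each $i$, an LTL formula $\varphi_i$ whose
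propositions are the rules of $A_i$. We ask for an infinite run whose
projection satisfies $\pi_i\models\varphi_i$ for all $i$, a finite $\pi_i$
being padded with an idle symbol. For $p=1$ this is the usual existential model
checking problem. Nontermination is a special case of the last two problems.

\begin{lemma}[Normal form, proved in Appendix~\ref{app-normal}]
\label{lem-normal}
For reachability, repeated reachability, nontermination, unboundedness and
local LTL model checking, one may assume that all channels are initially empty.
For reachability one may also assume that the target is a tuple of locations,
with arbitrary channel contents. The reductions take polynomial time and
preserve flatness and the communication graph.
\end{lemma}

We make these assumptions in Sections~\ref{sec-paths}--\ref{sec-live}.

\topic{Hardness.}
All five problems are $\NP$-hard for one machine with one lossy
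channel~\cite[Theorem~2.1]{Sch21}. The other lower bounds are proved in
Appendices~\ref{app-ring} and~\ref{app-shared}.

\begin{theorem}[Hardness for rings]
\label{thm-ring}
The five problems are $\SigTwo$-hard for unidirectional rings of flat machines
over a two-letter alphabet, whatever the sets $F_c$.
\end{theorem}

\begin{theorem}[Hardness with shared channels]
\label{thm-shared}
Consider systems of flat machines with lossy channels.
(i) If channels may have several senders and several receivers, reachability is
not primitive recursive and unboundedness is undecidable.
(ii) Reachability is $\PSPACE$-hard if every channel has one sender but may
have several receivers, and also if every channel has one receiver but may have
several senders.
\end{theorem}

\section{Running paths together}
\label{sec-paths}

Let $\pi=(\pi_1,\ldots,\pi_p)$ be a tuple of finite paths, each starting at the
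initial location of its machine. We call $\pi$ \emph{executable} if it is the
projection of a run from the initial configuration.

\subsection{Computing demands}

Fix a channel $c$ and write $\alpha=\pi_{\snd(c)}$ and $\beta=\pi_{\rcv(c)}$.
The \emph{walk} of $c$ matches each reception with the earliest possible send.
It starts at position $(0,0)$. From a position $(s,t)$ with $t<|\beta|$ it
proceeds as follows.
\begin{itemize}
\item If $\beta[t+1]$ is not a reception on $c$, it moves to $(s,t+1)$.
\item Suppose that $\beta[t+1]$ performs $c?a$. The walk \emph{fails} if
$s=|\alpha|$, or if $\alpha[s+1]$ performs $c!b$ with $b\neq a$ and
$b\notin F_c$. It moves to $(s+1,t+1)$ if $\alpha[s+1]$ performs $c!a$, and to
$(s+1,t)$ in the remaining cases.
\end{itemize}
The walk \emph{succeeds} when its second coordinate reaches $|\beta|$. We say
that $\pi$ is \emph{matched} if the walks of all channels succeed.

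\begin{definition}[Demands and deadlocks]
Let $\pi$ be matched. For $0\leq t\leq|\pi_{\rcv(c)}|$, the \emph{demand}
$f_c(t)$ is the number $s$ such that $(s,t)$ is the first position of the walk
of $c$ with second coordinate $t$. A \emph{deadlock} is a circuit
$c_1,\ldots,c_k$ together with an integer $1\leq t\leq|\pi_{\rcv(c_1)}|$ such
that
\[
f_{c_k}(\cdots f_{c_2}(f_{c_1}(t))\cdots)\;\geq\; t\:.
\]
\end{definition}

Each $f_c$ is nondecreasing, with $f_c(0)=0$ and $f_c(t)\leq|\alpha|$. Also
$f_c(t+1)=f_c(t)$ unless $\beta[t+1]$ is a reception on $c$.

A \emph{cut} of a matched $\pi$ is a vector $(t_1,\ldots,t_p)$ with
$0\leq t_i\leq|\pi_i|$ and $f_c(t_{\rcv(c)})\leq t_{\snd(c)}$ for all $c$. In
its \emph{lazy configuration}, $A_i$ is at the location reached after $t_i$
rules of $\pi_i$, and channel $c$ holds the letters sent on $c$ by the rules
$\alpha[s]$ with $f_c(t_{\rcv(c)})<s\leq t_{\snd(c)}$. The lazy configuration
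of the zero cut is the initial one. We write $\lazy(\pi)$ for that of the cut
$(|\pi_1|,\ldots,|\pi_p|)$, and $\ell(\pi)$ for the total length of its channel
contents.

\begin{lemma}
\label{lem-greedy}
Consider a finite run with projection $\pi$. Then $\pi$ is matched. If
$f_c(t)\geq1$, rule step number $f_c(t)$ of the sender of $c$ occurs strictly
before rule step number $t$ of its receiver. At the end of the run the channels
hold at most $\ell(\pi)$ letters.
\end{lemma}
\begin{proof}
Fix $c$. Consider the last reception on $c$ among the first $t$ rules of
$\beta$, and let $h(t)$ be the position in $\alpha$ of the send whose message
it consumes in the run. Let $h(t)=0$ if there is no such reception. We show by
induction on $t$ that the walk reaches second coordinate $t$, that
$f_c(t)\leq h(t)$, and that all letters sent on $c$ at positions in
$(f_c(t),h(t)]$ are forgettable.

Only the case where $\beta[t+1]$ performs some $c?a$ needs an argument. The
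letters sent on $c$ strictly between $h(t)$ and $h(t+1)$ were lost. Hence all
letters sent on $c$ strictly between $f_c(t)$ and $h(t+1)$ are forgettable, and
position $h(t+1)$ sends $a$. So the walk finds an $a$ at a position
$f_c(t+1)\leq h(t+1)$. If this inequality is strict then $a$ is itself
forgettable, and the invariant is preserved.

The lemma follows, since step $h(t)$ of the sender precedes step $t$ of the
receiver, and only letters sent after position $h(|\beta|)$ can remain in $c$.
\end{proof}

\begin{theorem}
\label{thm-exec}
(i) A tuple $\pi$ is executable iff it is matched and has no deadlock. In that
case some run with projection $\pi$ ends in $\lazy(\pi)$.\\
(ii) If $\pi'$ and $\pi$ are executable and each $\pi'_i$ is a prefix of
$\pi_i$, some run leads from $\lazy(\pi')$ to $\lazy(\pi)$ by applying the
remaining rules.
\end{theorem}
\begin{proof}
An executable $\pi$ is matched by Lemma~\ref{lem-greedy}. Suppose it has a
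deadlock, and put $t_1=t$ and $t_{j+1}=f_{c_j}(t_j)$. All $t_j$ are positive,
as $t_{k+1}\geq1$ and demands vanish at $0$. Applying Lemma~\ref{lem-greedy}
$k$ times, step $t_{k+1}$ of machine $\rcv(c_1)$ occurs strictly before its
step $t_1$. This contradicts $t_{k+1}\geq t_1$.

Now let $\pi$ be matched and without deadlock. We show that $\lazy(\pi)$ is
reachable from the lazy configuration of any cut $(t_1,\ldots,t_p)$. Call
machine $i$ \emph{unfinished} if $t_i<|\pi_i|$, and \emph{blocked} if moreover
its next rule is a reception on a channel $c$ with $f_c(t_i+1)>t_{\snd(c)}$.
If $i$ is unfinished and not blocked, incrementing $t_i$ gives a cut. Its lazy
configuration is obtained by losing the letters that the walk skips, if any,
and applying the next rule of $A_i$.

So it suffices to show that, if some machines are unfinished, they are not all
blocked. Suppose they are. Each unfinished $i$ then has an incoming channel $c$
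with $f_c(t_i+1)\geq t_{\snd(c)}+1$, and $\snd(c)$ is unfinished too. Following
these channels we find a circuit $c_1,\ldots,c_k$. By monotonicity it forms a
deadlock with $t=t_{\rcv(c_1)}+1$, a contradiction.

Starting from the zero cut proves~(i). For~(ii), the walks for $\pi'$ succeed
and are therefore prefixes of the walks for $\pi$. Thus
$(|\pi'_1|,\ldots,|\pi'_p|)$ is a cut of $\pi$, with lazy configuration
$\lazy(\pi')$.
\end{proof}

\subsection{Cycles: periodicity of demands}
\label{ssec-periodic}

A \emph{block} is a single rule, or an expression $\sigma^*$ with $\sigma$ an
elementary cycle. Its \emph{root} is the rule, respectively $\sigma$. A
\emph{scheme} $\Pi$ gives each machine a sequence of blocks that starts at its
initial location, each block starting where the previous one ends. If $\Pi$ has
$d$ starred blocks, each exponent vector $e\in\Nat^d$ yields a tuple of paths
$\pi(e)$. All these tuples end in the same tuple of locations. We fix
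\[
n\geq 2 \text{ bounding both $|S|$ and the total length of the roots of $\Pi$,}
\qquad K=n^2\:.
\]

Consider the walk of a channel $c$ for $\pi(e)$. The \emph{context} of a
position $(s,t)$ is the pair of blocks containing $\alpha[s+1]$ and
$\beta[t+1]$. When $s=|\alpha|$, we treat the end of $\alpha$ as an extra block
with a root of length one. A \emph{stage} is a maximal sequence of consecutive
moves made from positions with the same context. Both coordinates only
increase, so there are at most $2n$ stages.

Within a stage, the next move depends only on the \emph{offsets} of
$\alpha[s+1]$ and $\beta[t+1]$ in the two roots, and it determines the next
offsets. There are at most $K$ pairs of offsets. \emph{Unroll} the stage by
continuing the walk as if both roots were repeated forever. Either the unrolled
stage fails within $K$ moves, or there is $1\leq\lambda\leq K$ such that
\begin{equation}
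\label{eq-period}
\text{move number $\mu+\lambda$ repeats move number $\mu$, for all $\mu>K$.}
\end{equation}
In the second case, any $\lambda$ consecutive moves after the first $K$ add the
same vector $(u,v)\neq(0,0)$ to the position, with $0\leq u,v\leq K$. The
numbers $\lambda,u,v$ depend only on the context and on the initial offsets.

If the walk succeeds, the \emph{breakpoints} of $c$ are $|\beta|$ and the
second coordinates of the positions at which stages begin. There are at most
$2n+1$ of them, and $0$ is one.

\begin{lemma}
\label{lem-periodic}
Let $b<b'$ be consecutive breakpoints of $c$. There are integers
$0\leq u\leq K$ and $1\leq v\leq K$ such that $f_c(t+v)=f_c(t)+u$ whenever
$b+K<t$ and $t+v\leq b'$.
\end{lemma}
\begin{proof}
There is nothing to prove unless $b'>b+K$. The last stage that begins with
second coordinate $b$ ends with second coordinate $b'$. It has more than $K$
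moves, so \eqref{eq-period} holds; let $(u,v)$ be its vector. Take
$t\in(b+K,b']$. The move that raises the second coordinate to $t$ has some
number $\mu>K$ in this stage, which shows that $v\geq1$. It arrives at
$(f_c(t),t)$. In the unrolled stage, move $\mu+\lambda$ also raises the second
coordinate, and arrives at $(f_c(t)+u,t+v)$. If $t+v\leq b'$, this move belongs
to the actual stage.
\end{proof}

\subsection{Locating deadlocks}

A deadlock involves an integer $t$ whose range grows with $e$. We now restrict
it to a set whose size does not depend on $e$.

\begin{theorem}[Locating deadlocks]
\label{thm-locate}
If $\pi(e)$ is matched and has a deadlock with a circuit of length $k$, it has
a deadlock $(c_1,\ldots,c_k;t)$ in which $t$ is within distance $2K^k$ of a
breakpoint of $c_1$.
\end{theorem}
\begin{proof}
Fix a circuit $c_1,\ldots,c_k$ that occurs in a deadlock. For
$1\leq t_1\leq|\pi_{\rcv(c_1)}|$ put $t_{j+1}=f_{c_j}(t_j)$. Choose $t_1$ to
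maximise $t_{k+1}-t_1$ and, subject to this, to be as large as possible. Then
$t_{k+1}\geq t_1$ and all $t_j$ are positive.

Suppose that, for each $j\leq k$, the number $t_j$ is at distance more than
$2K^k$ from all breakpoints of $c_j$. Let $b_j<t_j<b'_j$ be the neighbouring
breakpoints, and let $u_j,v_j$ be given by Lemma~\ref{lem-periodic}. Define
\[
w_j=u_1\cdots u_{j-1}\,v_j\cdots v_k\qquad(1\leq j\leq k+1)\:.
\]
Then $0\leq w_j\leq K^k$ and $w_1\geq1$. For $j\leq k$, both $t_j+w_j$ and
$t_j-w_j$ lie in $(b_j+K,b'_j]$, and $v_j$ divides $w_j$. Hence
\[
f_{c_j}(t_j\pm w_j)=t_{j+1}\pm w_{j+1}\:.
\]
Replacing $t_1$ by $t_1\pm w_1$ therefore changes $t_{k+1}-t_1$ by
$\pm(w_{k+1}-w_1)$. Maximality forces $w_{k+1}=w_1$. But then $t_1+w_1$ is a
larger maximiser, a contradiction.

So some $t_j$ is within $2K^k$ of a breakpoint of $c_j$. Applying
$f_{c_j},\ldots,f_{c_k}$ to $t_j$ gives $t_{k+1}\geq t_1$. By monotonicity,
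applying next $f_{c_1},\ldots,f_{c_{j-1}}$ gives at least $t_j$. Thus the
circuit rotated to begin with $c_j$ forms a deadlock with $t_j$.
\end{proof}

\begin{example}[The dependence on $k$ is needed]
Put $k$ machines on a ring. In each round $t=0,1,\ldots$, machine $i$ performs
$!a\:?a$, except that it performs $?a\:!a$ when the $i$-th prime divides $t+1$.
Let $M$ be the product of the first $k$ primes, and let every machine perform
$2M-1$ rounds. This is an instance of a scheme with $n=\poly(k)$, and all
breakpoints lie in the first or last $\poly(k)$ rounds. Deadlocks occur only in
round $M-1$, where every machine waits. They are at distance $n^{\Omega(k)}$
from the breakpoints.
\qed
\end{example}

\section{Additive programs and the algorithm for reachability}
\label{sec-reach}

We now study the set
\[
E(\Pi)=\bigl\{(e,\ell(\pi(e)))\bigm| e\in\Nat^d \text{ and $\pi(e)$ is executable}\bigr\}
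\;\subseteq\;\Nat^{d+1}\:.
\]
Theorem~\ref{thm-locate} describes it by exponentially many tests, each of
which is a short computation. We show that only the length of the tests affects
the size of its smallest elements.

\subsection{Additive programs}

An \emph{additive program} is a finite decision tree working on integer
registers, which initially hold the inputs or $0$. An inner node either
branches on the sign of a register, or carries one of the instructions
\[
r:=1,\qquad r:=r'+r'',\qquad r:=r'-r'',\qquad r:=\lfloor r'/g\rfloor
\quad\text{($g$ a constant, $1\leq g\leq K$).}
\]
Leaves accept or reject. We bound the depth of the tree, but not its size.

We use the following form of the small solution bound for integer
programs~\cite{GS78}, \cite[\S17.1]{Schrijver86}. \emph{If the entries of an
integer system $Az\leq b$ have absolute value at most $H\geq1$, its solutions
in $\Nat^m$ form a finite union of $(m+1)!\,H^m$-bounded linear sets, however
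many rows it has.}\footnote{The cone $\{(z,y)\geq0\mid Az\leq yb\}$ is generated
by integer vectors with entries at most $m!\,H^m$, by Cramer's rule. For a
solution $z$, the vector $(z,1)$ is a nonnegative combination of at most $m+1$
generators. Those with $y>0$ have coefficients at most $1$. Those with $y=0$
serve as periods, and subtracting the integer parts of their coefficients
leaves a base.}

\begin{lemma}
\label{lem-cells}
Let $X\subseteq\Nat^m$ be an intersection of sets accepted by additive programs
of depth at most $D$. Then $X$ is a finite union of $2^{\poly(m,D,K)}$-bounded
linear sets.
\end{lemma}
\begin{proof}
Let $N=K!$. A \emph{form of height $h$} is a function
$\phi(x)=a_0+\sum_ja_jx_j$ with all $a_j\in N^{-h}\Int$ and
$|a_0|+\cdots+|a_m|\leq N^h$. It is also a form of any larger height. Write
$x\sim x'$ if $x\equiv x'\pmod{N^D}$ componentwise and each form of height $D$
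has the same sign at $x$ and at $x'$. This equivalence has finitely many
classes.

Run a program of depth at most $D$ on $x\sim x'$. We claim that after $h$ nodes
the two computations are at the same node, and that each register holds
$\phi(x)$ and $\phi(x')$ respectively, for a common form $\phi$ of height $h$.
This holds for $h=0$. It is preserved by $r:=1$, by sums and differences since
$N\geq2$, and by branching since signs agree. Consider the division by $g$ of a
register given by $\phi$, with $h<D$. The integer $\phi(x)-\phi(x')$ is a
multiple of $N^{D-h}$, hence of $g$. So both computations have the same
remainder $\rho$, and the quotient is given by $(\phi-\rho)/g$. This is a form
of height $h+1$, because $g$ divides $N$ and $(N^h+g-1)/g\leq N^h$.

Therefore $X$ is a union of classes. Each class can be written as
$\{x_0+N^Dz\mid z\in\Nat^m,\ Az\leq b\}$, where the entries of $x_0$ are below
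$N^D$ and those of $A$ and $b$ are integers of absolute value at most
$N^{3D}+1$. The small solution bound concludes.
\end{proof}

\begin{lemma}
\label{lem-eval}
Fix $\Pi$ and a channel $c$. Given $e$ and $t$, an additive program of depth
$\poly(n)$ can decide whether the walk of $c$ for $\pi(e)$ succeeds and, if so,
compute $f_c(t)$, the breakpoints of $c$, and the length of the contents of $c$
in $\lazy(\pi(e))$. Given $S$, $\Pi$, $c$ and $e,t$ in binary, this computation
takes polynomial time.
\end{lemma}
\begin{proof}
Multiplication by a constant at most $K$ is done by repeated addition. This
gives the boundaries of all blocks in $\alpha$ and $\beta$. From a position we
get its context by comparisons, and its offsets as remainders of divisions.
Offsets are below $n$, so their values can be identified by comparisons. From
then on, anything that depends only on the context and the offsets is a
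constant on the current branch, and is computable in time $\poly(n)$. This
applies to the next move and to $\lambda,u,v$.

We follow the walk until its second coordinate reaches a target, which is $t$
or $|\beta|$. In each stage we first make $K$ moves one by one, stopping early
if the walk fails, the stage ends, or the target is reached. If we did not stop,
\eqref{eq-period} holds. Let $(s',t')$ be the current position. Let $j$ be
largest such that $(s'+ju,t'+jv)$ has the same context and its second
coordinate is below the target. This $j$ is obtained from at most two
divisions, by $u$ and by $v$. We jump to that position. At most $\lambda$
further moves then end the stage or reach the target.

There are at most $2n$ stages, so this takes $\poly(n)$ instructions. It yields
$f_c(t)$, $f_c(|\beta|)$ and the breakpoints. Finally, the sends on $c$ in a
given prefix of $\alpha$ are counted block by block, with one division per
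block. Each instruction adds at most one bit to the numbers involved.
\end{proof}

\begin{theorem}[Structure of executable exponents]
\label{thm-structure}
There is an absolute constant $\kappa$ such that, with $B=2^{n^\kappa}$:\\
(i) $E(\Pi)$ is a finite union of $B$-bounded linear sets.\\
(ii) Given $S$, $\Pi$ and a vector written in binary, membership in $E(\Pi)$ is
in $\coNP$. If $S$ has circumference at most $k$, it can be decided in
deterministic time $n^{O(k)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm-exec} and~\ref{thm-locate}, a vector $(e,l)$ belongs to
$E(\Pi)$ iff it passes the following tests. The first test checks that $\pi(e)$
is matched and that $l=\ell(\pi(e))$. There is one further test for each
circuit $c_1,\ldots,c_k$, each index $j\leq2n+1$ and each integer $o$ with
$|o|\leq2K^k$. It rejects iff $\pi(e)$ is matched, $c_1$ has a $j$-th breakpoint
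$b$, and $(c_1,\ldots,c_k;b+o)$ is a deadlock.

Circuits have length $k\leq n$, and the constant $o$ is built with
$O(k\log K)$ instructions. By Lemma~\ref{lem-eval}, each test is thus an
additive program of depth $\poly(n)$, and Lemma~\ref{lem-cells} gives~(i). Each
test also has a description of polynomial size and runs in polynomial time.
This gives the $\coNP$ bound. With circumference at most $k$ there are only
$n^{O(k+1)}$ tests, and we run them all.
\end{proof}

\subsection{Reachability}

A path in a flat machine never returns to a strongly connected component that
it has left. Inside a component that is a cycle, it goes from its entry
location to its exit location $q$ along a simple path, and then makes some full
turns from $q$ to $q$. So it is an instance of a sequence of blocks of the
following kind: take a simple path and, for each cycle that it meets, insert
that cycle with a star at the last location where the path meets it. A scheme
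made of such sequences is called \emph{standard}. There are finitely many
standard schemes, and $n=2|S|$ suits all of them.

Call a vector \emph{small} if its binary size is bounded by a suitable fixed
polynomial in $n$. Each of our algorithms guesses a scheme $\Pi$ and a small
vector, checks some conditions in polynomial time, and verifies that the vector
is in $E(\Pi)$. We call this a \emph{witness search}. By
Theorem~\ref{thm-structure}(ii), a problem solved by a witness search is in
$\SigTwo$, and is in $\NP$ when the circumference is bounded.

\begin{theorem}
\label{thm-reach}
Reachability is solved by a witness search.
\end{theorem}
\begin{proof}
The target tuple of locations is reachable iff $E(\Pi)\neq\varnothing$ for some
standard scheme $\Pi$ ending in it. A nonempty $E(\Pi)$ contains the base of a
$B$-bounded linear set, and this vector is small.
\end{proof}

\section{Algorithms for liveness properties}
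\label{sec-live}

The remaining problems ask whether $E(\Pi)$ has a period of a certain shape.
We never compute the periods. Instead we certify their existence by one vector
of $E(\Pi)$ that is too large to be explained otherwise.

\begin{theorem}
\label{thm-unbounded}
Unboundedness is solved by a witness search.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-greedy} and Theorem~\ref{thm-exec}(i), the system is
unbounded iff the last coordinate is unbounded on $E(\Pi)$ for some standard
$\Pi$. Suppose that $E(\Pi)$ contains some $(e,l)$ with $l>B$. This vector lies
in a $B$-bounded linear set included in $E(\Pi)$, with base $b$ say. Some period
$v$ of this set has a positive last coordinate. So the last coordinate is
unbounded on $E(\Pi)$, and $b+(B+1)v$ is a small vector of $E(\Pi)$ whose last
coordinate exceeds $B$. It therefore suffices to search for a small $(e,l)$
with $l>B$.
\end{proof}

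Let $J$ be a nonempty set of starred blocks of a scheme $\Pi$, each being the
last block of its machine. An infinite run \emph{follows} $(\Pi,J)$ if it
satisfies two conditions. Its projection is obtained from $\Pi$ by taking
exponent $\omega$ on $J$ and finite exponents elsewhere, and it visits
infinitely often the tuple of locations in which $\Pi$ ends.

Every infinite run visits some tuple $\bar q$ of locations infinitely often,
and for each such $\bar q$ it follows some $(\Pi,J)$ with $\Pi$ standard and
ending in $\bar q$. Indeed, from some point on, each machine has stopped or
stays on one cycle forever. Take the standard scheme of a later prefix that
ends in $\bar q$, and let $J$ consist of the last blocks of the machines that
never stop.

\begin{lemma}[Existence of infinite runs]
\label{lem-infinite}
The following are equivalent.\\
(i) Some infinite run follows $(\Pi,J)$.\\
(ii) $E(\Pi)$ contains a vector $(e,l)$ such that
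\begin{equation}
\label{eq-large}
e_j>B\Bigl(1+\sum_{i\notin J}e_i\Bigr)\qquad\text{for all } j\in J\:.
\end{equation}
(iii) $E(\Pi)$ contains a small vector satisfying~\eqref{eq-large}.
\end{lemma}
\begin{proof}
Assume~(i), and consider the prefixes of the run that end in the final
locations of $\Pi$. All late enough ones have projections $\pi(e)$, where the
exponents outside $J$ are constant and those in $J$ tend to infinity. This
gives~(ii). Clearly (iii) also implies~(ii).

Assume~(ii), and write $(e,l)=b+\sum_r\lambda_rv_r$ in a $B$-bounded linear set
included in $E(\Pi)$. Call a period \emph{pure} if it vanishes on all exponents
outside $J$. The coefficients of the other periods sum to at most
$\sum_{i\notin J}e_i$. Together with $b$, these periods contribute at most
$B(1+\sum_{i\notin J}e_i)$ to any coordinate. By~\eqref{eq-large}, for each
$j\in J$ some pure period is positive at $j$. Let $v$ be the sum of one such
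period for each $j\in J$. It vanishes on the exponents outside $J$, is positive
on $J$, and has entries at most $nB$.

All vectors $b+mv$ with $m\in\Nat$ lie in $E(\Pi)$. For $m=B(1+nB)+1$ the
vector is small and satisfies~\eqref{eq-large}, which gives~(iii). Since blocks
of $J$ come last in their machines, the paths for $b+mv$ are prefixes of those
for $b+(m+1)v$. Theorem~\ref{thm-exec}(ii) links their lazy configurations into
an infinite run, which follows $(\Pi,J)$. This gives~(i).
\end{proof}

\begin{theorem}
\label{thm-live}
Repeated reachability, nontermination and local LTL model checking are solved
by witness searches.
\end{theorem}
\begin{proof}
For the first two problems, guess a standard $\Pi$ whose final locations agree
with the prescribed ones, guess $J$, and apply Lemma~\ref{lem-infinite}(iii).

For LTL we use the stuttering theorem of~\cite{DDS15}: for finite words $x,y$
and an infinite word $z$, the truth of $\varphi$ on $xy^jz$ is the same for all
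$j\geq2|\varphi|+5$. Let $T=2\max_i|\varphi_i|+5$. Guess a standard scheme and
a set $J$. Replace each block $\sigma^*$ outside $J$ either by $\sigma^j$ for a
guessed $j<T$, or by $\sigma^T\sigma^*$, writing the fixed powers out as single
rules. The resulting scheme $\Pi$ has polynomial size, and every infinite run
follows some $(\Pi,J)$ obtained in this way.

By stuttering, all runs following $(\Pi,J)$ give the same truth value to each
$\varphi_i$. It is the value on the ultimately periodic word obtained by
setting the exponents outside $J$ to $0$, and can be computed in polynomial
time~\cite{MS03}. We check that all these values are true, and apply
Lemma~\ref{lem-infinite}(iii) with $n$ chosen for $\Pi$.
\end{proof}

Theorems~\ref{thm-reach}, \ref{thm-unbounded} and~\ref{thm-live} give the upper
bounds of Theorem~\ref{thm-main}. The lower bounds are those of
Section~\ref{sec-prelim}.

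\section{Conclusion}

With point-to-point channels, passing from one flat machine to a system of flat
machines costs exactly one level of the polynomial hierarchy. Witnesses keep
polynomial size in all topologies. The extra level comes from checking that a
witness has no circular wait, and it disappears when circuits have bounded
length.

We leave three questions open. We have no matching upper bound for channels
that have several senders or several receivers, but not both. Priority
channels~\cite{HSS14} are not covered, because the earliest match is not always
the best one for them. Finally, we have not considered branching-time logics.

\appendix

\section{Proof of Lemma~\ref{lem-normal}}
\label{app-normal}

\emph{Initial contents.}
Give each machine an acyclic prologue that sends the initial contents of its
outgoing channels. A send on $c$ can be swapped with an immediately preceding
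loss or step of another machine, since no other machine sends on $c$. So in any
run the prologue steps can be moved to the front. Unfinished prologues can be
completed there, as this only appends letters that nobody uses. The run then
passes through the original initial configuration, and the answers are
unchanged. For LTL, a machine might also remain in its prologue forever. We
exclude this by replacing $\varphi_i$ with $\delta\,\mathsf{U}\,(\neg\delta\wedge\varphi_i)$
and conjoining $\mathsf{F}\delta'$ when the prologue is nonempty. Here $\delta$
is the disjunction of the prologue rules and $\delta'$ is the last of them.

\topic{Target contents.}
We adapt a reduction credited to Sutre in~\cite{FP20}. Let the target have
locations $q_i$ and contents $y_c$, and let $\#$ be a fresh letter that is not
forgettable. Attach to $q_i$ an acyclic epilogue. It performs $\tau$, sends
$\#$ on each outgoing channel of $A_i$, and then receives $y_c\#$ on each
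incoming channel $c$. The new target is the tuple of ends of the epilogues. It
is reachable if the original target is.

Conversely, take a run that completes all epilogues. Suppose an epilogue step
is immediately followed by a loss or by an original rule step, the latter
necessarily of another machine. The two steps can be swapped, because channels
are point-to-point and the second step does not involve $\#$. So we may assume
that all epilogue steps come last. Just before them, each $A_i$ is at $q_i$ and
each channel $c$ holds some $z_c$. Then $y_c\#$ is received without losses from
$z_c\#$, whence $z_c=y_c$.
\qed

\section{Proof of Theorem~\ref{thm-ring}: hardness for rings}
\label{app-ring}

We reduce from the truth of
$\Phi=\exists\bar x\,\forall\bar y\;(\psi_1\vee\cdots\vee\psi_p)$, where each
$\psi_i$ is a conjunction of at most three literals. This problem is
$\SigTwo$-complete~\cite{Sto76}. We may assume that $p\geq2$ and that each
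variable occurs in some $\psi_i$.

Assign the first odd primes to the variables, writing $P_z$ for the prime of
$z$. An integer $t$ encodes the valuation $\nu_t$ in which $z$ is true iff $P_z$
divides $t$. Let $m_i$ be twice the product of the primes of the variables of
$\psi_i$, and let $M$ be the least common multiple of the $m_i$. Each $m_i$ is
polynomially bounded. A residue $r\in\{0,\ldots,m_i-1\}$ is \emph{admissible}
for $i$ if it is odd and divisible by $P_y$ for every universal variable $y$ of
$\psi_i$.

\topic{The system.}
Machine $A_i$ receives from $A_{i-1}$ and sends to $A_{i+1}$, with indices
modulo $p$. We omit channel names. The alphabet is $\{a,\#\}$ and the channels
are initially empty. An \emph{exchange} is one of the sequences $!a\:?a$, called
\emph{offering}, and $?a\:!a$, called \emph{waiting}.

For each admissible $r$, a silent rule leads from the initial location of $A_i$
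to a separate cycle. This cycle consists of \emph{rounds} $t=0,\ldots,m_i-1$,
each made of two exchanges:
\begin{itemize}
\item the first is offering iff $\psi_i$ holds when $\bar x$ is valued by
$\nu_r$ and $\bar y$ by $\nu_t$;
\item the second is offering iff $t\neq m_i-1$.
\end{itemize}
The cycle is entered just before round $0$. It can be left only just before
round $r$, by a silent rule to an exit location. From its exit location, $A_1$
performs $!\#\:?\#$ and reaches a location $\mathit{goal}$ with a self-loop
$!a$. Every other machine performs $?\#\:!\#$ and stops. The machines are flat
and have polynomial size. In a run we number the rounds of each machine
$0,1,2,\ldots$, so that round $t$ uses position $t\bmod m_i$ of its cycle.

Consider a run in which the self-loop is not used. We claim:
\begin{quote}
$(*)$ If some machine completes its $j$-th exchange, then the $j$-th exchange
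of some machine is offering.
\end{quote}
Indeed, with or without losses, a machine's $j$-th reception of $a$ comes after
its predecessor's $j$-th send of $a$. So some machine makes a $j$-th send, and
the first one to do so has not yet made its $j$-th reception.

\topic{If $\mathit{goal}$ is reachable then $\Phi$ is true.}
When $A_1$ first reaches $\mathit{goal}$, the letter $\#$ has gone round the
ring. So each $A_i$ has left its cycle, after some number $T_i$ of rounds. It
has received $2T_i$ letters $a$ while $A_{i-1}$ has sent $2T_{i-1}$. Hence
$T_i\leq T_{i-1}$ for all $i$, and all $T_i$ equal one number $T$.

The residue chosen by $A_i$ is $T\bmod m_i$. So every machine values its
existential variables according to $\nu_T$. By admissibility, $T$ is odd, hence
positive, and is a multiple of $\prod_yP_y$. By the Chinese Remainder Theorem,
each valuation of $\bar y$ agrees with $\nu_t$ for some $t<T$. By $(*)$, the
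first exchange of round $t$ is offering for some $A_i$, so $\psi_i$ holds. Thus
$\nu_T$ provides a witness for $\bar x$.

\topic{If $\Phi$ is true then $\mathit{goal}$ is reachable.}
Choose an odd $T$ with $0<T<M$, divisible by all $P_y$, such that $\nu_T$
agrees with a witness for $\bar x$. Let $A_i$ choose the residue $T\bmod m_i$.
In each round $t<T$, the first exchange is offering for some machine, by the
choice of the witness. So is the second, since $t\not\equiv-1\pmod M$.

If the channels are empty and some machine offers, all machines can complete
their next exchange without losses. The offering machines send, the waiting
ones receive and send in ring order, and the offering ones receive. The
channels are then empty again. After $T$ rounds all machines exit and pass $\#$
round the ring. We reach the configuration $\gamma$ in which $A_1$ is at
$\mathit{goal}$, the others have stopped, and the channels are empty.

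\topic{The five problems.}
If $\Phi$ is true, $\gamma$ is reachable, and the self-loop gives an unbounded
run that stays at $\mathit{goal}$. If $\Phi$ is false, $\mathit{goal}$ is
unreachable and $(*)$ applies to all runs. The second exchange of round $M-1$
is waiting for every machine, so no machine completes that round. Runs then
have bounded length, and the system terminates and is bounded. This proves
hardness of reachability, nontermination and unboundedness, and hence of the
two problems that generalise nontermination.
\qed

\section{Proof of Theorem~\ref{thm-shared}: shared channels}
\label{app-shared}

(i) Take any machine $A$, not necessarily flat, with lossy channels. Add a
channel $s$ that initially holds the name of the initial location of $A$.
Replace each rule $\langle q,\theta,q'\rangle$ by a separate machine whose only
cycle is $s?q\;\theta\;s!q'$. At any time there is at most one location name in
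$s$ or held by a machine in mid-cycle. Losing it stops all rule steps. So
$(q,x)$ is reachable in $A$ iff the new system can reach the configuration
where $s$ holds $q$, the other channels hold $x$, and all machines are at the
start of their cycles. Also the new system is bounded iff $A$ is. The claims
follow from~\cite{CS08,Mayr03}.

\medskip
\noindent
(ii) We reduce from reachability of a marking $\mu_1$ from a marking $\mu_0$ in
a 1-safe Petri net, which is $\PSPACE$-complete~\cite{CEP95}. Let $P$ be the set
of places. Each $x\in P$ has a channel $c_x$ over
$\{\mathit{get},\mathit{put}\}$ and a \emph{keeper} machine. The keeper performs
$\mathit{get}$ and $\mathit{put}$ on $c_x$ alternately, starting with
$\mathit{get}$ iff $\mu_0(x)=1$. Each transition of the net has a machine with
one cycle, which performs $\mathit{get}$ for each input place and then
$\mathit{put}$ for each output place. Here ``performing'' means sending for the
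keepers and receiving for the other machines, or the other way round. These two
choices give the two cases of the statement. In the target configuration all
channels are empty, the transition machines are at the start of their cycles,
and the keeper of $x$ is about to perform $\mathit{get}$ iff $\mu_1(x)=1$.

If $\mu_1$ is reachable, a shortest firing sequence gives a run to the target
with at most $2|P|\,2^{|P|}\leq2^L$ messages, where $L=O(|P|)$. Conversely,
take a run to the target in which no message is lost. The transition machines
together perform on $c_x$ the same alternating word as its keeper. So
$\mu_0(x)$, plus the number of their $\mathit{put}$s, minus the number of their
$\mathit{get}$s, is never negative and ends at $\mu_1(x)$. Fire each transition
at a moment between the $\mathit{get}$s and the $\mathit{put}$s of each turn of
its cycle. This only delays $\mathit{get}$s and advances $\mathit{put}$s, so it
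is a firing sequence from $\mu_0$ to $\mu_1$.

It remains to rule out losses. We add a \emph{bank} machine, with new
point-to-point channels over one letter. Each send on a channel $c_x$ is now
preceded by receiving a credit from the bank. Each reception on a channel $c_x$
is followed by sending a receipt to the bank. The bank runs through the
following sequence of cycles, and its target location is at the end.
\begin{enumerate}
\item It creates one token. Then $L$ cycles each move tokens to a fresh private
channel, writing two for each one read. This yields at most $2^L$ tokens.
\item One cycle per sending machine hands out tokens as credits. A further
cycle moves some number $w$ of the remaining tokens to a private channel $h$.
\item One cycle per receiving machine moves its receipts to $h$.
\item Starting from $h$, $L$ cycles each move tokens to a fresh private
channel, writing one for every two read. The bank finally reads one token. This
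requires that $h$ has received at least $2^L$ tokens.
\end{enumerate}
In a run to the target there are at most $2^L-w$ sends and at least $2^L-w$
receptions on the channels $c_x$. So no message is lost on them. Conversely, a
loss-free run with at most $2^L$ messages extends to the system with the bank,
by handing out exactly the credits needed. All machines are flat, which
completes the reduction.
\qed

\end{document}
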